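# Good–Turing Meets Contexts: Exactly Adaptive Coding of Markov Sources on Countable Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive coding on countable alphabets is motivated by word-level models of text, yet its minimax theory has been confined to memoryless sources. This paper treats stationary Markov sources of any order $m\ge1$ that are constrained only through their one-dimensional marginal. No mixing is assumed. The constraint may be an arbitrary non-increasing envelope, or any family of moment or tail bounds. We give an asymptotic equivalent of the minimax redundancy in terms of the capacity of the discrete-time Poisson channel. For envelopes proportional to $j^{-1/\alpha}$, it is a constant times $n^{(m+1)\alpha/(m\alpha+1)}$. The same theorem gives the sharp redundancy of $k$-ary Markov chains in every regime where $k$ and $n$ grow. We also construct one online code that attains the minimax redundancy within a factor $1+o(1)$, simultaneously for every order and every such class with infinite support and finite redundancy. Regular variation is not required.

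## I. Introduction

By the Kraft–McMillan inequality, a lossless code for messages $x_{1:n}$ over $\mathbb N_+=\{1,2,\dots\}$ may be identified with a probability $Q_n$ on $\mathbb N_+^n$. If the message has law $\mathbb P^n$, the mean code length exceeds the entropy by the Kullback–Leibler divergence $D(\mathbb P^n,Q_n)$. We measure information in nats. The maximal and minimax redundancies over a class $\mathcal C$ of sources are
$$\overline R(Q_n,\mathcal C^n)=\sup_{\mathbb P\in\mathcal C}D(\mathbb P^n,Q_n),\qquad \overline R(\mathcal C^n)=\inf_{Q_n}\overline R(Q_n,\mathcal C^n).$$
A code is *adaptive* over a collection of classes if $\overline R(Q_n,\mathcal C^n)\sim\overline R(\mathcal C^n)$ for each of them.

On an infinite alphabet, even the memoryless sources admit no universal code [7]. One response is to encode only the pattern of the message [8]. Another, proposed by Boucheron, Garivier and Gassiat [2], is to fix an *envelope*, that is, a non-increasing $f:\mathbb N_+\to(0,1]$ with $1<\sum_jf(j)<\infty$, and to restrict the marginal to
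$$\mathcal C(f)=\{P:\ P(j)\le f(j)\text{ for all }j\}.$$
Adaptive codes were found for light-tailed envelopes [3], [4], and codes adaptive within a logarithmic factor for heavy-tailed ones [5]. Poissonization gave tight rates [6]. Ben-Hamou, Boucheron and Gassiat [1] obtained adaptivity within a factor $\ln\ln n$ over regularly varying envelopes of index $\alpha\in[0,1)$.

These results concern memoryless sources, whereas language models predict a word from the preceding words. For Markov sources of order $m$ on a fixed alphabet of $k$ letters, the minimax redundancy is equivalent to $\frac12k^m(k-1)\ln n$ [10]. When $k$ grows and $n$ is at least a large multiple of $k^{m+1}$, it is of order $k^{m+1}\ln(n/k^{m+1})$. This is due to Tatwawadi, Jiao and Weissman [11] for $m=1$, and to Han, Jana and Wu [12] for higher orders. Patterns of sources with memory are studied in [9]. We know of no earlier minimax rate for Markov sources under an envelope or moment constraint on an infinite alphabet.

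Given a set $\mathcal P$ of probabilities on $\mathbb N_+$, let $\mathcal M_m(\mathcal P)$ be the class of all stationary Markov sources of order $m$ whose one-dimensional marginal lies in $\mathcal P$. They may be periodic, slowly mixing or non-ergodic.

**Definition 1** (hereditary classes). For non-negative measures $A,P$ on $\mathbb N_+$, write $A\preceq P$ if, for every $j$,
$$A(j)\le\sup_{i\ge j}P(i)\qquad\text{and}\qquad A[j,\infty)\le P[j,\infty).$$
Let $|A|$ be the total mass of $A$. A non-empty set $\mathcal P$ of probabilities is *$s$-hereditary* if there is a probability $P_0$ on $\{1,\dots,s\}$ such that $A+(1-|A|)P_0\in\mathcal P$ whenever $A$ vanishes on $\{1,\dots,s\}$ and $A\preceq P$ for some $P\in\mathcal P$. It is *hereditary* if this holds for some $s$.

Every envelope class is hereditary: take any finitely supported $P_0\le f$. Every non-empty class defined by constraints $\mathbb E_P\phi(X)\le a_\phi$ with non-decreasing functions $\phi$ is $1$-hereditary. This covers moment classes, tail classes, and the set $\mathcal P_k$ of all probabilities on $\{1,\dots,k\}$.

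The paper makes two contributions.

i) We determine the minimax redundancy of $\mathcal M_m(\mathcal P)$ to first order, constant included, for every $m\ge1$ and every hereditary class with infinite support. The bounds are uniform in $\mathcal P$, so they also cover growing finite alphabets.

ii) We construct an online code, the Contextual Good–Turing (CGT) code, which is adaptive over all these classes. It uses no knowledge of $m$, $\mathcal P$ or $n$.

Section II fixes notation and Section III states the results. Section IV gives the steps of the minimax lower bound. The code is defined in Section V and analysed in Section VI. The remaining proofs are in Section VII.

## II. Background and notation

Throughout, $m\ge1$, $d=m+1$ and $n\ge2$. A *word* is an element $w=(w_0,\dots,w_m)$ of $\mathbb N_+^d$, and a *context* is an element of $\mathbb N_+^m$. The *marginals* of an array are its one-dimensional marginals.

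### A. The Poisson channel

Let $\mathrm{Poi}(\xi)$ denote a variable that, given $\xi$, is Poisson with mean $\xi$. The capacity of the Poisson channel under an average constraint is
$$c(\lambda)=\sup\{I(\xi;\mathrm{Poi}(\xi)):\ \xi\ge0,\ \mathbb E\xi\le\lambda\}.$$
It is concave and non-decreasing, with $c(0)=0$. We use two published facts. The first is
$$\tfrac12\ln(1+\lambda)\le c(\lambda)\le\bar c(\lambda):=\lambda\ln\Big(1+\frac1{2\lambda}\Big)+\tfrac12\ln(1+2\lambda).\tag{1}$$
These bounds are due to Martinez [13], and a sharper upper bound is proved in [14]. The second, from [15], is that $c(\lambda)\sim\lambda\ln(1/\lambda)$ as $\lambda\to0$.

It follows that $\bar c/c\to1$ at $0$ and at $\infty$, and that
$$c(\lambda)\le\lambda\big(\ln(1/\lambda)+2\big)\quad(\lambda\le1),\qquad c(\lambda)\le\tfrac12\ln\lambda+2\quad(\lambda\ge1).\tag{2}$$
Also, for each $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that
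$$c(\lambda)/\lambda\ge(1-\varepsilon)\ln(1/\lambda)-C_\varepsilon\qquad(\lambda>0).\tag{3}$$

Define
$$\Phi(x,v,k)=\min\{v\,c(x/v),\ x\ln k\}.$$
This function is non-decreasing in each argument. In $(x,v)$ it is concave and homogeneous of degree one, hence superadditive. There is an absolute constant $\gamma>0$ such that
$$\Phi(x,vk,k)\ge\gamma\,v\,\ln k\,\ln(1+x/v)\qquad(k\ge2).\tag{4}$$
To see this, take $v=1$ by homogeneity. The term $x\ln k$ satisfies the bound. If $x\le\sqrt k$, concavity gives $kc(x/k)\ge x\sqrt k\,c(k^{-1/2})\ge\gamma x\ln k$. If $x>\sqrt k$, then $kc(x/k)\ge\frac k2\ln(1+x/k)\ge\sqrt k/4$, whereas $\ln k\ln(1+x)\le\ln^2k+\ln k\ln(1+x/k)$.

### B. Blocks and flows

For an integer $K\ge4$, cut $\mathbb N_+$ into consecutive intervals $B_0,B_1,\dots$ of sizes $b_r=\lceil2^K(1+1/K)^r\rceil$. Symbols in $B_r$ have *label* $r$. With $\rho=1+2/K$,
$$b_r\le b_{r+1}\le\rho b_r,\qquad\max B_r\le2(K+1)b_r,\qquad b_r\le\min B_r\quad(r\ge2).\tag{5}$$

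A *cell* is a vector of labels $\mathbf r=(r_0,\dots,r_m)$. It contains $V_{\mathbf r}=\prod_ib_{r_i}$ words. A *flow* is a non-negative array $\ell=(\ell_{\mathbf r})$ with finite total mass $|\ell|$. Its *spread* gives each word of $\mathbf r$ the mass $\ell_{\mathbf r}/V_{\mathbf r}$. An array is *balanced* if summing out its first coordinate and summing out its last give the same result. The marginals of a balanced array coincide.

### C. Regularly varying envelopes

As in [1], an envelope has *index* $\alpha$ if $t\mapsto|\{j:tf(j)\ge1\}|$ is regularly varying with index $\alpha$. In the presence of memory, the relevant counting function is
$$k_t=|\{j:\ tf(j)\ge j^m\}|.$$
The facts about regular variation that we need are listed in Appendix A.

## III. Main results

Define
$$\mathsf R_m(n,\mathcal P)=\sup_\lambda\ \sum_{w\in\mathbb N_+^{m+1}}\min\{c(\lambda_w),\ \lambda_w\ln w_m\}.\tag{6}$$
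The supremum is over non-negative arrays $\lambda$ for which there is $P\in\mathcal P$ such that every marginal of $\lambda$ is at most $nP$.

Think of $\lambda_w$ as the expected number of occurrences of $w$. A constraint on the marginal binds only sums of many such counts, which is why the average-constrained capacity appears. The second term in the minimum is the cost of spelling out the last symbol at each occurrence.

**Theorem 2.** *Let $(Q_n)$ be the CGT code. For all $m\ge1$, $s\ge1$ and $\varepsilon\in(0,1)$ there is a constant $C$ such that, for every $s$-hereditary class $\mathcal P$ and every $n\ge C$,*
$$(1-\varepsilon)\mathsf R_m(n,\mathcal P)-C\ln n\le\overline R(\mathcal M_m(\mathcal P)^n)\le\overline R(Q_n,\mathcal M_m(\mathcal P)^n)\le(1+\varepsilon)\mathsf R_m(n,\mathcal P)+C\ln n.$$
*These quantities are finite if and only if $\sup_{P\in\mathcal P}\mathbb E_P\ln X<\infty$.*

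The logarithmic remainder is negligible as soon as the class uses infinitely many symbols.

**Theorem 3.** *Let $m\ge1$. Let $\mathcal P$ be a hereditary class that is not carried by a finite set and satisfies $\sup_{P\in\mathcal P}\mathbb E_P\ln X<\infty$. Then*
$$\overline R(Q_n,\mathcal M_m(\mathcal P)^n)\sim\overline R(\mathcal M_m(\mathcal P)^n)\sim\mathsf R_m(n,\mathcal P).$$

In particular, the CGT code is adaptive over all orders $m\ge1$ and all envelopes with $\sum_jf(j)\ln j<\infty$. Irregular envelopes and envelopes of index $1$ are included. For any other envelope, every code has infinite maximal redundancy for large $n$.

The next theorem evaluates (6) in the main cases.

**Theorem 4.** *Fix $m\ge1$.*

*i) If $n$ and $k$ tend to infinity in any manner, then*
$$\overline R(\mathcal M_m(\mathcal P_k)^n)\sim\min\{k^{m+1}c(n/k^{m+1}),\ n\ln k\}.$$

*ii) For every envelope with $\sum_jf(j)\ln j<\infty$,*
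$$\overline R(\mathcal M_m(\mathcal C(f))^n)\asymp\sum_{j\ge1}\min\{j^mc(nf(j)/j^m),\ nf(j)\ln j\}=o(n).$$

*iii) If $f$ has index $\alpha\in(0,1)$, then $\overline R(\mathcal M_m(\mathcal C(f))^n)\sim\kappa_{m,\alpha}k_n^{m+1}$, where*
$$\kappa_{m,\alpha}=\sup_g\int_{(0,\infty)^{m+1}}c(g(x))\,\mathrm dx\ \in(0,\infty).$$
*The supremum is over the functions $g\ge0$ whose marginal densities are all at most $y\mapsto y^{-1/\alpha}$.*

*iv) If $f$ has index $0$, then $\displaystyle\overline R(\mathcal M_m(\mathcal C(f))^n)\sim\int_1^n\frac{k_t^{m+1}}{2t}\,\mathrm dt$.*

For $f(j)\sim Aj^{-1/\alpha}$ and $f(j)\sim A\mathrm e^{-aj}$, the equivalents are respectively
$$\kappa_{m,\alpha}(An)^{\frac{(m+1)\alpha}{m\alpha+1}}\qquad\text{and}\qquad\frac{(\ln n)^{m+2}}{2(m+2)a^{m+1}}.$$
Setting $m=0$ formally gives the memoryless exponent of [6] and the equivalent of [3], and iv) becomes the integral of [1]. Part i) refines the transition at $n\asymp k^2$ found in [11]: for first-order chains with $n/k^2\to\lambda$, the redundancy per symbol tends to $c(\lambda)/\lambda$.

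Formula (6) itself is not claimed for $m=0$. The order $m$ is fixed as $n$ grows, and we have not tried to make the constant $C$ small.

## IV. Minimax redundancy of hereditary classes

We attach two values to a flow:
$$J(\ell)=\sum_{\mathbf r}\Phi(\ell_{\mathbf r},V_{\mathbf r},b_{r_m}),\qquad L(\ell)=\sum_{\mathbf r}\Phi(\ell_{\mathbf r},V_{\mathbf r},b_{r_0}\wedge b_{r_m}).$$
The first will bound the redundancy of the code from above. The second will bound the minimax redundancy from below.

Let $P$ be a measure of mass at most $1$, and put $F_r=nP(B_r)$. A flow is *$P$-admissible* if each of its marginals is at most $(F_r)$. Let $J^*(P)$ be the supremum of $J$ over these flows.

A flow is *realizable* in $\mathcal P$ if it is balanced, uses only labels $r\ge2$, and its spread has marginal $nA$ with $A\preceq P$ for some $P\in\mathcal P$. Let $L^*$ be the supremum of $L$ over these flows.

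In the propositions, $\mathcal P$ is $s$-hereditary, and "$K$ large" means larger than a threshold depending only on $m,s,\varepsilon$. The constants $C$ may depend on $m,s,\varepsilon,K$, but not on $n$, $\mathcal P$ or $P$.

We start with two consequences of the definition of $J^*$.

**Lemma 5.** *i) There is an absolute constant $C_0$ such that, if $0\le a_r\le F_r$ and $W=\sum_ra_r\ge1$, then*
$$\sum_ra_r\Big(\ln b_r-\frac{\ln W}d\Big)_+\le J^*(P)+C_0W.$$

*ii) For every label $r'$ and every $\delta>0$ there is $C=C(m,K,r',\delta)$ such that every $P$-admissible flow satisfies*
$$\sum_{\mathbf r:\ \min_ir_i\le r'}V_{\mathbf r}\ln(1+\ell_{\mathbf r}/V_{\mathbf r})\le\delta J^*(P)+C\ln n.$$

For a probability $P$, taking $a=F$ in i) and using (5) gives
$$\mathbb E_P\ln(X+1)\le J^*(P)/n+C\ln n.\tag{7}$$

An admissible flow need not be balanced, and its values $J$ and $L$ may differ at first order. Neither obstacle affects the optimum.

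**Proposition 6.** *For $K$ large and every $P\in\mathcal P$, $\ J^*(P)\le(1+\varepsilon)L^*+C\ln n$.*

The proof splits a flow according to its value per unit mass. The part with low value is symmetrized. The part with high value is moved to the largest available labels and rearranged into label sequences of period $m$. On these, $r_0=r_m$, so $J$ and $L$ agree.

To turn a realizable flow into a prior, we would like to give each word an independent random weight. Every resulting source must also be stationary and have its marginal in $\mathcal P$. The next lemma reconciles these requirements.

**Lemma 7.** *Let $\varepsilon\in(0,1/2)$ and $b=p\wedge q\ge1/\varepsilon$. In a $p\times q$ matrix, call* active *the entries lying in both the first $\lfloor(1-\varepsilon)p\rfloor$ rows and the first $\lfloor(1-\varepsilon)q\rfloor$ columns. For active $e$, let $\zeta_e$ be independent variables with mean $1$ and values in $[0,\beta b]$. Then there is a non-negative matrix $Z$, a function of $\zeta$, whose row averages and column averages all equal $1$, such that for every active $e$,*
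$$Z_e\in\{\zeta_e,0,1\},\qquad\mathbb P(Z_e\ne\zeta_e\mid\zeta_e)\le C'\beta.$$
*The constant $C'$ depends only on $\varepsilon$.*

**Proposition 8.** *For $K$ large and $n\ge C$, $\ \overline R(\mathcal M_m(\mathcal P)^n)\ge(1-\varepsilon)L^*$.*

Priors built from random transition weights are used in [11], [12], and reductions to Poisson counts in [6], [1]. The sources in our prior share one marginal and satisfy a Doeblin condition depending only on $m$ and $\varepsilon$. Thus the leading term comes neither from ignorance of the marginal nor from slow mixing.

## V. The Contextual Good–Turing code

The code describes a symbol by its label and then by its position in the block, both conditionally on the context. Geometric grouping of symbols goes back to Birgé's histogram [18], and mixing over orders to Ryabko [19].

*Coding inside a block.* Consider an alphabet of $k\ge16$ letters. Let $n_j$ be the current count of letter $j$, and let $\varphi_i$ be the number of letters with count $i$, for $i\ge0$. We use two sequential probability assignments.

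- The Krichevsky–Trofimov rule $q^{\rm KT}$ [17] gives $j$ a probability proportional to $n_j+\frac12$.
- The smoothed Good–Turing rule $q^{\rm GT}$ gives a letter with count $i$ a probability proportional to
$$(i+1)\,\frac{\varphi_{i+1}+a+1}{\varphi_i+a},\qquad a=k^{1/4}.\tag{8}$$

Rule (8) is a variant of the sequential pattern estimator of Orlitsky, Santhanam and Zhang [8]. Let $q_k=\frac12(q^{\rm KT}+q^{\rm GT})$, the average being taken between probabilities of sequences.

*The component $Q^{m,K}$.* Each of the first $t_0=2^{m+K}$ symbols is coded with probability $1/(j(j+1))$. Afterwards, suppose the current context is $u$. Let $N_u$ be the number of earlier symbols that followed $u$, and let $N_{u,r}$ be the number of those that lay in $B_r$. Only symbols after time $t_0$ are counted. The next symbol equals $j\in B_r$ with probability
$$\frac{N_{u,r}+\pi_r}{N_u+1}\;q_{b_r}\big(j\mid\text{those }N_{u,r}\text{ symbols}\big),\qquad\pi_r=\frac1{(r+1)(r+2)}.\tag{9}$$

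*The CGT code* is the mixture
$$Q=\sum_{m\ge1}\sum_{K\ge4}2^{3-m-K}Q^{m,K},$$
and $Q_n$ is its restriction to the first $n$ symbols.

At time $t$, all components with $2^{m+K}\ge t$ still coincide, so only $O(\ln^2t)$ components need to be maintained. Each new letter changes at most three terms of the normalizing sum of (8), grouped by $i$. Hence evaluating the conditional probability of the next symbol $j$ and updating the state takes a number of arithmetic operations and dictionary look-ups polynomial in $\ln t$ and $\ln j$.

## VI. Redundancy of the Contextual Good–Turing code

The number of sequences in $\{1,\dots,k\}^t$ with the same profile $(\varphi_i)$ as $y$ is
$$\mathcal N(y)=\frac{k!}{\prod_{i\ge0}\varphi_i!}\cdot\frac{t!}{\prod_jn_j!}.$$
When $t$ is of order $k$, the Good–Turing rule does almost as well as a code that knows the profile.

**Lemma 9.** *There is an absolute constant $C_1$ such that, for every $y$ of length $t\ge1$,*
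$$-\ln q^{\rm GT}(y)\le\ln\mathcal N(y)+2tk^{-1/4}+C_1k^{1/4}\sqrt t\,\ln k.$$

Without mixing, the number of visits to a context need not be concentrated, and it depends on the symbols that followed that context. The next lemma therefore allows an arbitrary random sample size.

**Lemma 10.** *There is a sequence $\delta_k\to0$ with the following property. Let $Y_1,Y_2,\dots$ be i.i.d. with law $p$ on $\{1,\dots,k\}$, and let $Z_t=\ln\big(p^t(Y_{1:t})/q_k(Y_{1:t})\big)$, with $Z_0=0$. For every bounded random integer $N\ge0$, however it depends on $(Y_t)$,*
$$\mathbb EZ_N\le(1+\delta_k)\,\Phi(\mathbb EN,k,k).$$

**Proposition 11.** *For $K$ large and $n\ge C$, every stationary Markov source $\mathbb P$ of order $m$ with marginal $P$ satisfies*
$$D(\mathbb P^n,Q_n)\le(1+\varepsilon)J^*(P)+C\ln n.$$

*Proof.* We may assume $J^*(P)<\infty$. Since $Q\ge2^{3-m-K}Q^{m,K}$, it suffices to consider $Q^{m,K}$. Let $N_u$ and $N_{u,r}$ now be the final counts.

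Rule (9) gives the labels following $u$ a probability of at least $\prod_{r:N_{u,r}>0}\pi_r(N_{u,r}-1)!\,/N_u!$. The product of their true conditional probabilities is at most $\prod_rN_{u,r}!\,/N_u!$. The logarithm of the ratio is therefore at most
$$\sum_{r:N_{u,r}>0}\ln(N_{u,r}/\pi_r)\le\sum_r5\ln(r+2)\ln(1+N_{u,r}).$$
Let $Z_{u,r}$ be the log-likelihood ratio for the positions inside $B_r$ after context $u$. Then
$$\ln\frac{\mathbb P(X_{1:n})}{Q^{m,K}(X_{1:n})}\le2\sum_{t\le t_0}\ln(X_t+1)+\sum_{u,r}\big[5\ln(r+2)\ln(1+N_{u,r})+Z_{u,r}\big].$$
We may take expectations term by term, because $Z_{u,r}\le2N_{u,r}\ln b_r$ and these bounds have an integrable sum by (7).

By the standard construction of a Markov chain from independent arrays [20], the successors of $u$ in $B_r$ are the first $N_{u,r}$ terms of an i.i.d. sequence. Lemma 10, Jensen's inequality and (4) bound the expectation of the bracket by
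$$\Big(1+\delta_{b_r}+\frac{5\ln(r+2)}{\gamma\ln b_r}\Big)\Phi(\mathbb EN_{u,r},b_r,b_r).$$
Since $\ln b_r\ge K\ln2+r/(2K)$, the prefactor is at most $1+\varepsilon/2$ for all $r$ when $K$ is large.

Let $\ell_{\mathbf r}$ be $n$ times the probability that $X_{1:d}$ lies in $\mathbf r$. This flow is $P$-admissible. By stationarity and superadditivity,
$$\sum_{u,r}\Phi(\mathbb EN_{u,r},b_r,b_r)\le J(\ell)\le J^*(P).$$
By (7), the first $t_0$ symbols cost at most $2t_0J^*(P)/n+C\ln n$. It remains to take $n\ge4t_0/\varepsilon$. ∎

*Proof of Theorem 2.* Take $K$ large, with $2^K\ge s$, and write $\mathsf R=\mathsf R_m(n,\mathcal P)$.

Summing an array from (6) over each cell gives an admissible flow. By (5), $\ln j\le(1+\varepsilon)\ln b_r$ on $B_r$. Superadditivity then gives $\mathsf R\le(1+\varepsilon)\sup_{P\in\mathcal P}J^*(P)$.

Conversely, heredity shows that the spread of a realizable flow is allowed in (6). On its support, $w_m\ge b_{r_m}$ by (5). Hence $L^*\le\mathsf R$.

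With Proposition 6, the quantities $\mathsf R$, $\sup_PJ^*(P)$ and $L^*$ therefore agree up to factors $1+O(\varepsilon)$ and additive terms $C\ln n$. Propositions 8 and 11 give the inequalities of the theorem, after renaming $\varepsilon$. The finiteness criterion follows from (7) and from $\mathsf R\le n\sup_P\mathbb E_P\ln X$. ∎

*Proof of Theorem 3.* For arbitrarily large $j>s$, some $P\in\mathcal P$ has $P(j)>0$. The measure $A$ giving mass $P(j)/j$ to each of $s+1,\dots,j$ satisfies $A\preceq P$. Use in (6) the constant array on $\{s+1,\dots,j\}^d$ with marginal $nA$. By (1), $\liminf_n\mathsf R/\ln n\ge(j-s)^d/2$. Thus $\ln n=o(\mathsf R)$, and Theorem 2 concludes. ∎

## VII. Proofs

### A. Proofs of Section IV

*Proof of Lemma 5.* If $a\le F$, the flow giving mass $a_r$ to $(r,\dots,r)$ is admissible. Hence
$$\sum_r\Phi(a_r,b_r^d,b_r)\le J^*(P).\tag{10}$$

i) Suppose $\Delta=\ln b_r-(\ln W)/d>0$, and put $\lambda=a_r/b_r^d\le\mathrm e^{-d\Delta}$. Since $d\ge2$, (3) gives $c(\lambda)/\lambda\ge\Delta-C_{1/2}$. Also $\ln b_r\ge\Delta$. So the $r$-th term of (10) is at least $a_r(\Delta-C_{1/2})$.

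ii) Let $a$ be the average of the marginals of $\ell$. Consider the cells in the sum whose largest label is $r$. Their total mass is at most $da_r$. By (5), they contain at most $Mb_r^m$ words, where $M\ge d$ depends only on $m,K,r'$. By concavity and (4), they contribute at most
$$Mb_r^m\ln(1+a_r/b_r^m)\le\frac M{\gamma\ln b_r}\,\Phi(a_r,b_r^d,b_r).$$
By (10), the labels with $M/(\gamma\ln b_r)\le\delta$ contribute at most $\delta J^*(P)$ in total. Each of the finitely many others contributes $O(\ln n)$. ∎

*Proof of Proposition 6.* By monotone convergence, we may restrict $P$ to finitely many blocks. Then $J^*=J^*(P)$ is finite. It suffices to obtain the factor $1+O_m(\varepsilon)$ for small $\varepsilon$. Fix an admissible flow $\ell$. Let $T_0\ge\ln b_2$ be a constant, chosen in Step 2.

**Step 1: a gap.** Call $\Phi(\ell_{\mathbf r},V_{\mathbf r},b_{r_m})/\ell_{\mathbf r}$ the *yield* of a cell of positive mass. The intervals $(T,T/\varepsilon]$ with $T=T_0\varepsilon^{-i}$, $0\le i<\lceil1/\varepsilon\rceil$, are disjoint. For one of them, the cells with yield in that interval contribute at most $\varepsilon J^*$ to $J(\ell)$. Fix this $T$, which is bounded by a constant.

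Call a cell *low* if its yield is at most $T$, and *high* if its yield exceeds $T/\varepsilon$. Let $J_{\rm low}$ and $J_{\rm high}$ be their contributions to $J(\ell)$. The total mass $W$ of the high cells satisfies
$$W\le\varepsilon J^*/T.\tag{11}$$

**Step 2: high cells.** If $W=0$, put $\ell^{\rm high}=0$, $\sigma=0$, $r^*=\infty$, and go to Step 3.

Otherwise, draw a high cell $\mathbf R=(R_0,\dots,R_m)$ with probability $p(\mathbf r)=\ell_{\mathbf r}/W$, and let $H$ be its entropy. Put $Y_i=\ln b_{R_i}$, $h=\ln W$ and $\Delta_i=Y_i-h/d$. Since $T_0>2$, the density $\lambda=\ell_{\mathbf R}/V_{\mathbf R}$ is less than $1$. Thus
$$0\le\ln(1/\lambda)=\sum_i\Delta_i+\ln\frac1{p(\mathbf R)}.\tag{12}$$
Define
$$G=W\,\mathbb E\min\Big\{\sum_i\Delta_i,\ Y_m\Big\}=W\,\mathbb E\Big[Y_m-\Big(h-\sum_{i<m}Y_i\Big)_+\Big].$$
We claim that
$$J_{\rm high}\le G+4d\varepsilon J^*+C_2W,\tag{13}$$
where $C_2$ depends only on $m,\varepsilon,K$.

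If $W<1$, then $J_{\rm high}\le W\,\mathbb EY_m=G$. If $W\ge1$, then (2) and (12) give $J_{\rm high}\le G+W(H+2)$. To bound $H$, note that $\Gamma=\sup_y\sum_r\mathrm e^{-\varepsilon|\ln b_r-y|}$ is finite. Gibbs' inequality gives
$$H\le\varepsilon\,\mathbb E\sum_i|\Delta_i|+d\ln\Gamma\le2\varepsilon\,\mathbb E\sum_i(\Delta_i)_++\varepsilon H+d\ln\Gamma.$$
The second inequality uses $|x|=2x_+-x$ and $-\mathbb E\sum_i\Delta_i\le H$, which follows from (12). By Lemma 5 i), $W\,\mathbb E(\Delta_i)_+\le J^*+C_0W$ for each $i$. For $\varepsilon\le1/2$ this proves (13).

Now let $\sigma$ be the part of $F$ of mass $W$ that sits on the largest labels. Precisely, let $r^*$ be the largest $r$ with $\sum_{i\ge r}F_i\ge W$. Put $\sigma_r=F_r$ for $r>r^*$, $\sigma_{r^*}=W-\sum_{r>r^*}F_r$, and $\sigma_r=0$ for $r<r^*$. High cells have $\ln b_{r_m}>\ln b_2$, so $r^*\ge3$.

By admissibility, each $R_i$ is stochastically dominated by $\sigma/W$. Choose variables $R_i'\ge R_i$ with law $\sigma/W$, for $0\le i<m$. Let $(U_0,\dots,U_{m-1})$ be a uniformly random cyclic rotation of $(R'_0,\dots,R'_{m-1})$. Define $\ell^{\rm high}$ as $W$ times the law of
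$$(U_0,\dots,U_{m-1},U_0).$$
This flow is balanced and has marginal $\sigma$. Its cells have mass at most $W$ and equal first and last labels. By (3),
$$L(\ell^{\rm high})\ge(1-\varepsilon)W\,\mathbb E\Big[\ln b_{U_0}-\Big(h-\sum_{i<m}\ln b_{U_i}\Big)_+\Big]-C_\varepsilon W.$$
Here $\mathbb E\ln b_{U_0}\ge\mathbb EY_m$ by stochastic domination, and $\sum_{i<m}\ln b_{U_i}\ge\sum_{i<m}Y_i$ pointwise. Hence $L(\ell^{\rm high})\ge(1-\varepsilon)G-C_\varepsilon W$. Choose $T_0\ge C_2+C_\varepsilon$. Then (11) and (13) give
$$(1-\varepsilon)J_{\rm high}\le L(\ell^{\rm high})+(4d+1)\varepsilon J^*.\tag{14}$$

**Step 3: low cells.** The function $c_T(\lambda)=\min\{c(\lambda),T\lambda\}$ is concave, $T$-Lipschitz, and at most $C\ln(1+\lambda)$. We have
$$J_{\rm low}\le\sum_{\mathbf r\text{ low}}V_{\mathbf r}\,c_T(\ell_{\mathbf r}/V_{\mathbf r}).$$
Let $r'\ge3$ be the least label with $\ln b_{r'}\ge T$. Modify the low part of $\ell$ in three stages.

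1. Delete the cells having a label at most $r'$. By Lemma 5 ii), the sum loses at most $\varepsilon J^*+C\ln n$.
2. Delete the cells having a label above $r^*$, and multiply the mass of those containing $r^*$ by $1-\sigma_{r^*}/F_{r^*}$. This removes mass at most $dW$, so the sum loses at most $dWT\le d\varepsilon J^*$.
3. Average over all permutations of the coordinates. Since $V_{\mathbf r}$ is symmetric and $c_T$ is concave, the sum does not decrease.

The resulting flow $\ell^{\rm low}$ is balanced, has marginal at most $F-\sigma$, and uses only labels in $(r',r^*]$. These labels satisfy $\ln b_r\ge T$, so
$$J_{\rm low}\le L(\ell^{\rm low})+(d+1)\varepsilon J^*+C\ln n.\tag{15}$$

**Step 4: a shift.** Let $\mathsf S$ lower every label by one and multiply masses by $\rho^{-d}$. By (5), this divides $V_{\mathbf r}$ by at most $\rho^d$, and $\ln b_r$ by at most $\rho$. So it divides $L$ by at most $\rho^{d+1}$. Moreover, the marginal mass per symbol on $B_r$ after the shift is at most that on $B_{r+1}$ before it.

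Put $\tilde\ell=\mathsf S^2\ell^{\rm low}+\mathsf S\ell^{\rm high}$. The first summand uses labels in $[2,r^*-2]$, and the second uses labels at least $r^*-1\ge2$. These sets are disjoint, so the values of $L$ add.

Let $nA$ be the marginal of the spread of $\tilde\ell$. For $j\in B_r$,
$$A(j)\le\max_{i\in\{r+1,r+2\}}\frac{P(B_i)}{b_i}\le\sup_{i\ge j}P(i),\qquad A[j,\infty)\le\sum_{i>r}P(B_i)\le P[j,\infty).$$
Thus $\tilde\ell$ is realizable. Step 1, (14) and (15) now give
$$(1-\varepsilon)J(\ell)\le\rho^{2d+2}L^*+(5d+3)\varepsilon J^*+C\ln n.$$
Take the supremum over $\ell$, with $K$ so large that $\rho^{2d+2}\le1+\varepsilon$. ∎

*Proof of Lemma 7.* We may assume $\beta\le\varepsilon^2/4$, since otherwise the all-ones matrix works. Note that $\beta b\ge1$. Let $p'\times q'$ be the size of the active part.

Call an active row *overloaded* if its $\zeta$-sum exceeds $q$, and an active column overloaded if its $\zeta$-sum exceeds $p$. Conditionally on any two entries, a row sum has mean at most $q'+2\beta b\le(1-\varepsilon/2)q$ and variance at most $\beta q^2$. So the row is overloaded with conditional probability at most $4\beta/\varepsilon^2$. The same holds for columns.

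Set all overloaded rows and columns to zero, and let $\Sigma$ be the remaining total. Condition on $\zeta_e$. The original total has mean at least $p'q'-1\ge p'q'-\beta pq$ and variance at most $\beta(pq)^2$. The erased mass has mean at most $8\beta\varepsilon^{-2}(pq+\beta b)$. By the inequalities of Chebyshev and Markov, with conditional probability at least $1-C'\beta$, the entry $e$ is not erased and
$$\Sigma\ge p'q'-\varepsilon^2pq.\tag{16}$$

If (16) fails, let $Z$ be the all-ones matrix. Otherwise keep the active part after erasure, and complete it as follows.

- Bring each active row to sum $q$, spreading its deficit evenly over the inactive columns.
- Bring each active column to sum $p$ in the same way.
- Spread the mass $\Sigma-p'q'+(p-p')(q-q')$, which is non-negative by (16), evenly over the remaining corner.

The inactive columns receive equal shares of $p(q-q')$, so each has sum $p$. Likewise each inactive row has sum $q$. ∎

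*Proof of Proposition 8.* It suffices to obtain the factor $1-O_m(\varepsilon)$. Assume $\tau_0:=1-(m+4)\varepsilon\ge1/2$, $n\ge m/\varepsilon$ and $2^K\ge s\vee(1/\varepsilon)$. In this proof, $C'$ denotes constants depending only on $m$ and $\varepsilon$.

Fix a non-zero realizable flow $\ell$, with spread $(\lambda_w)$ of marginal $nA$. For a context $u$, put $\mu_u=\sum_j\lambda_{uj}=\sum_j\lambda_{ju}$.

**Step 1: the prior.** Fix a cell $\mathbf r$ of positive mass and the middle symbols $w_1,\dots,w_{m-1}$. The corresponding words form a $b_{r_0}\times b_{r_m}$ matrix. Give each active word of each such matrix an independent weight $\xi_w$ with mean $\lambda_w$, whose law is specified in Step 3. Apply Lemma 7 to $\zeta_w=\xi_w/\lambda_w$, and put $\Lambda_w=\lambda_wZ_w$. Put $\Lambda_w=0$ on the other cells. For every outcome,
$$\sum_j\Lambda_{uj}=\sum_j\Lambda_{ju}=\mu_u.\tag{17}$$

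An *excursion* starts with a context drawn from $\mu/|\ell|$. It then repeatedly either stops, with probability $\varepsilon$, or appends a symbol drawn from $(\Lambda_{uj}/\mu_u)_j$, where $u$ denotes its last $m$ symbols. On average it appends $g=(1-\varepsilon)/\varepsilon$ symbols. By (17), given its length, each of its symbols has law $A/|A|$ and each of its words has law $\Lambda/|\ell|$.

A *cycle* consists of one *idle* symbol drawn from $P_0$, followed with probability $\theta$ by an excursion. Choose $\theta\le1/2$ such that
$$\frac{\theta(m+g)}{1+\theta(m+g)}=(1-2\varepsilon)|A|.$$
This is possible because $m+g\ge1/\varepsilon$. Our source is the stationary version of a concatenation of independent cycles.

Idle symbols lie in $B_0$, so they never occur inside an excursion. Hence the source is Markov of order $m$. Its marginal is $(1-2\varepsilon)A+\big(1-(1-2\varepsilon)|A|\big)P_0$, which lies in $\mathcal P$ by heredity.

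The minimax redundancy is at least the mutual information under any prior. By independence of the weights,
$$\overline R(\mathcal M_m(\mathcal P)^n)\ge I(\xi;X_{1:n})\ge\sum_{w\text{ active}}I(\xi_w;X_{1:n}).\tag{18}$$

**Step 2: moments of counts.** In this step we condition on $\xi$. For a word $w$ without idle symbols, let $N_w$ be its number of occurrences in $X_{1:n}$. The renewal–reward formula gives
$$\mathbb EN_w=\tau\Lambda_w,\qquad\tau=(1-2\varepsilon)\frac g{m+g}\Big(1-\frac mn\Big)\in[\tau_0+\varepsilon,1].$$

Whatever the past, with probability at least $\varepsilon4^{-m}$ the last $m$ of the next $2m$ symbols are idle, and they are then i.i.d. with law $P_0$. By Doeblin's argument, the law of the context $i$ steps later is within $\omega(i)=(1-\varepsilon4^{-m})^{\lfloor i/(2m)\rfloor}$ of stationarity in total variation. So if $E_t$ is the event that the word ending at time $t$ belongs to a given set,
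$$\mathbb P(E_t\mid E_{t'})\le\mathbb P(E_t)+\omega(t-t'-1)\qquad(t>t').\tag{19}$$
In particular, the total count of any set of words has variance at most $C'$ times its mean.

**Step 3: the information in one word.** Fix an active word $w=uj$ in the cell $\mathbf r$. Write $\lambda=\lambda_w$ and $b=b_{r_0}\wedge b_{r_m}\ge2^K$, so that $\mu_u\ge\lambda b$. We choose the law of $\xi_w$ so that
$$I(\xi_w;X_{1:n})\ge(1-O_m(\varepsilon))\min\{c(\lambda),\lambda\ln b\}.\tag{20}$$
A fraction at least $(1-2\varepsilon)^2$ of each cell is active, so (18) and (20) prove the proposition. The parameters are chosen in this order: $\eta$ small, then $M\ge\eta^{-2}$ large, then $K$ large.

*Case $\lambda\le1/M$.* Put $h=\eta\min(1,\lambda b)\ge\lambda$. Let $\xi_w=h$ with probability $\lambda/h$, and $\xi_w=0$ otherwise. Lemma 7 applies with $\beta=\eta$.

When $\Lambda_w=h$, the transition from $u$ to $j$ has probability at most $h/\mu_u\le\eta$. Bonferroni's inequality and (19) then give, for $\eta$ small,
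$$\mathbb P(N_w\ge1\mid\xi)\ge\tau h\Big(1-h-\sum_{i\ge0}\min\{\eta,\omega(i)\}\Big)\ge(1-\varepsilon)\tau h.$$
Let $E=\{N_w\ge1\}$. For $\eta$ small, $\mathbb P(E,\xi_w=h)\ge(1-\varepsilon)^2\tau\lambda$. Also $\mathbb P(E)\le\mathbb E\Lambda_w\le2\lambda$. Keeping only the outcome $E$ in $I(\xi_w;\mathbb I_E)$ gives
$$I(\xi_w;X_{1:n})\ge\mathbb P(E,\xi_w=h)\ln\frac h\lambda-\mathbb P(E)\ln2\ge(1-\varepsilon)^2\tau\lambda\ln\big(\eta\min(1/\lambda,b)\big)-2\lambda.$$
By (2), the minimum in (20) is at most $\lambda\big(\ln\min(1/\lambda,b)+2\big)$. So (20) holds for $M$ and $K$ large.

*Case $\lambda\ge M$.* Put $p=\lfloor\eta\sqrt\lambda\rfloor$, and let $\xi_w$ be uniform on $\{2\lambda i/p:0\le i\le p\}$. Lemma 7 applies with $\beta=2/b$.

When $\Lambda_w=\xi_w$, the estimate $N_w/\tau$ has conditional mean $\xi_w$ and variance at most $C'\lambda$. The grid spacing is at least $2\sqrt\lambda/\eta$. So rounding recovers $\xi_w$ with error probability at most $C'(\eta^2+1/b)\le\varepsilon$. Fano's inequality gives
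$$I(\xi_w;X_{1:n})\ge(1-\varepsilon)\ln(\eta\sqrt\lambda)-\ln2.$$
By (2), this implies (20) for $M$ large.

*Case $1/M<\lambda<M$.* Choose finitely many numbers $x_i$ such that every $\lambda$ in this range has some $x_i\in[(1-\varepsilon)\tau_0\lambda,\tau_0\lambda]$. For each $i$, choose a finitely valued input $\chi_i$ with $0<\mathbb E\chi_i\le x_i$ and $I(\chi_i;\mathrm{Poi}(\chi_i))\ge(1-\varepsilon)c(x_i)$. It exists by approximation from below and lower semicontinuity of mutual information.

Let $\xi_w$ have the law of $\lambda\chi_i/\mathbb E\chi_i$. Since $\tau_0\lambda/\mathbb E\chi_i\ge1$, Poisson thinning and concavity of $c$ give
$$I(\xi_w;\mathrm{Poi}(\tau_0\xi_w))\ge(1-\varepsilon)^2\tau_0\,c(\lambda).\tag{21}$$
There is a number $S$, depending only on $m,\varepsilon,M$, such that $\xi_w\le S\lambda$ and $\xi_w$ takes at most $S$ values. Lemma 7 applies with $\beta=S/b$.

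Given $\xi$, the successive non-idle symbols that follow occurrences of $u$ in $X_1,X_2,\dots$ are i.i.d. with law $\Lambda_{u\cdot}/\mu_u$. Let $t=\lceil\tau_0\mu_u\rceil$. The number of copies of $j$ among the first $t$ of them is binomial with parameters $t$ and $\Lambda_w/\mu_u$. Let $Y$ be this number if all $t$ symbols occur by time $n$, and $Y=0$ otherwise. Then $Y$ is a function of $X_{1:n}$.

By Step 2 and Chebyshev's inequality, the second alternative has probability at most $C'/\mu_u\le C'M2^{-K}$. Together with Lemma 7 and the Poisson approximation of the binomial law, this allows us to couple $Y$ with $Y'=\mathrm{Poi}(\tau_0\xi_w)$ so that $\delta=\mathbb P(Y\ne Y')\to0$ as $K\to\infty$, uniformly in $\lambda$. Conditioning on whether $Y=Y'$ gives
$$H(\xi_w\mid Y)\le H(\xi_w\mid Y')+\delta\ln S+h_2(\delta),$$
where $h_2$ is the binary entropy. Since $c(\lambda)\ge c(1/M)>0$, (21) implies (20) for $K$ large. ∎

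### B. Proofs of Section VI

*Proof of Lemma 9.* Put $G(\varphi)=\prod_{l=1}^\varphi(a+l)$. When a letter passes from count $i$ to count $i+1$, the product $\prod_iG(\varphi_i)$ is multiplied by $(\varphi_{i+1}+a+1)/(\varphi_i+a)$. So the product of the weights (8) along $y$ is
$$\prod_jn_j!\cdot\frac{\prod_iG(\varphi_i)}{G(k)}\ge\frac{t!}{\mathcal N(y)}\,(\mathrm ek)^{-a},$$
where we used $G(\varphi)\ge\varphi!$ and $G(k)\le k!\,(\mathrm ek)^a$.

It remains to bound the normalizing sum $S_l$ after $l$ letters. For $x,x'\ge0$,
$$\frac{x(x'+a)}{x+a}=x'+a\,\frac{x-x'}{x+a}\le x'+a\ln\frac{x+a}{x'+a}.$$
Apply this with $x=\varphi_i$ and $x'=\varphi_{i+1}$. Summation by parts and $\sum_ii\varphi_i=l$ give
$$S_l\le l+a\sum_{i\ge0}\ln(1+\varphi_i/a)+\sum_{i\ge0}\frac{(i+1)\varphi_i}{\varphi_i+a}.$$
At most $1+\sqrt{2l}$ of the $\varphi_i$ are non-zero, and the last sum is at most $1+2l/a$. Hence
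$$\ln\frac{S_l}{l+1}\le\frac2a+O\Big(\frac{a\ln k}{\sqrt{l+1}}\Big).$$
Summing over $l<t$ proves the lemma. ∎

*Proof of Lemma 10.* By Appendix B, for $t\ge1$,
$$Z_t\le\ln2+\sum_{i<t}\ln\frac{2i+k}{2i+1}\le\ln2+\min\{t\ln k,\ k\bar c(t/k)\}.$$
For the last term, convexity bounds the sum by $\int_0^t\ln\big(1+\frac k{2x}\big)\mathrm dx=k\bar c(t/k)$, which is concave in $t$. By Jensen's inequality,
$$\mathbb EZ_N\le\ln(1+\mathbb EN)+\min\{\mathbb EN\ln k,\ k\bar c(\mathbb EN/k)\}.$$
By (4), the first term is at most $\Phi(\mathbb EN,k,k)/(\gamma\ln k)$. Since $\bar c/c\to1$ at $0$ and $\infty$, it remains to treat $\mathbb EN/k\in[1/M,M]$ for an arbitrary fixed $M$. In that range, $\Phi(\mathbb EN,k,k)=kc(\mathbb EN/k)\ge kc(1/M)$ for large $k$. So it suffices to prove, uniformly,
$$\mathbb EZ_N\le kc(\mathbb EN/k)+o(k).\tag{22}$$

Fix $t\ge1$. Let $\nu_j$ be the Poisson law with mean $tp(j)$, and let $\nu=\frac1k\sum_j\nu_j$. With $(n_j)$ the counts of $Y_{1:t}$, put
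$$W_j=\ln\frac{\nu_j(n_j)}{\nu(n_j)}\le\ln k,\qquad U_t=\sum_jW_j-kc(t/k).$$
The probability of a count vector with sum $t$ is at most $\mathrm e\sqrt t\prod_j\nu_j(n_j)$. Also $\frac{k!}{\prod_i\varphi_i!}\prod_j\nu(n_j)\le1$, since the left side is a probability under $\nu^k$. Therefore
$$\ln\big(p^t(Y_{1:t})\,\mathcal N(Y_{1:t})\big)\le\ln(\mathrm e\sqrt t)+kc(t/k)+U_t.\tag{23}$$

Suppose for a moment that the counts are independent with laws $\nu_j$. Then $\sum_j\mathbb EW_j=\sum_jD(\nu_j,\nu)\le kc(t/k)$, by the definition of $c$ applied to the input $tp(j)$ with $j$ uniform. Moreover $\mathbb EW_j^2\le\ln^2k+\mathbb E\mathrm e^{-W_j}\le2\ln^2k$. Take $z=1/(\sqrt k\ln k)$. The inequality $\mathrm e^x\le1+x+x^2$ for $x\le1$ gives $\mathbb E\mathrm e^{zU_t}\le\mathrm e^2$.

For the true multinomial counts, it follows that $\mathbb E\mathrm e^{zU_t}\le\mathrm e^3\sqrt t$. So $\Sigma=\sum_{t\ge1}t^{-2}\mathrm e^{zU_t}$ has mean at most $\mathrm e^4$. Simultaneously for all $t\ge1$,
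$$U_t\le z^{-1}\big(2\ln t+\ln(1+\Sigma)\big).$$
Combine this with (23) and Lemma 9 at $t=N$, and apply Jensen's inequality. Since $\mathbb EN\le Mk$, we obtain (22) with remainder $O_M(k^{3/4}\ln k)$. ∎

### C. Proof of Theorem 4

By Theorems 2 and 3, it is enough to evaluate $\mathsf R=\mathsf R_m(n,\mathcal P)$.

i) Superadditivity gives $\mathsf R\le\Phi(n,k^d,k)$. The constant array gives
$$\mathsf R\ge\Phi(n,k^d,k)\,\frac1k\sum_{j\le k}\frac{\ln j}{\ln k}=(1-o(1))\,\Phi(n,k^d,k).$$
By (4), $\Phi(n,k^d,k)\ge\gamma\ln k\ln(1+n)$, so the remainder in Theorem 2 is negligible.

In the other parts, constants may depend on $f$ and $m$. Any symmetric array with marginal at most $nf$ and mass at most $n$ is allowed in (6). For upper bounds, we group words by their largest symbol $j$. There are $v_j=j^d-(j-1)^d\in[j^m,dj^m]$ such words, with total mass at most $dnf(j)$. So, for $\theta\in(0,1]$, any set of at most $d\theta j^m$ of them contributes at most
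$$d\,\Phi(nf(j),\theta j^m,j).\tag{24}$$

ii) The upper bound is (24) with $\theta=1$. For the lower bound, let $k\ge2$ run over the powers of two with $\sum_{j\ge k}f(j)\le1$, and put $\lambda_w=nf(2k)/k^m$ on $[k,2k)^d$. This cube contributes at least
$$k\,\Phi(nf(2k),k^m,k)\ge\frac1{6\cdot4^m}\sum_{2k\le j<4k}\Phi(nf(j),j^m,j).$$
The finitely many omitted $j$ contribute $O(\ln n)=o(\mathsf R)$. The sum is $o(n)$ by dominated convergence.

iii) Write $k=k_n$. By Appendix A, $f$ is regularly varying with index $-1/\alpha$. Thus $nf(k)\sim k^m$, and for fixed $\delta\in(0,1)$ we have $nf(j)\sim k^m(j/k)^{-1/\alpha}$ uniformly for $\delta k<j\le k/\delta$.

An allowed array on the box $(\delta k,k/\delta]^d$ defines a step function $g(x)=\lambda_{\lceil kx\rceil}$ whose marginal densities are at most $(1+o(1))y^{-1/\alpha}$. So the box contributes at most $(1+o(1))\kappa_{m,\alpha}k^d$.

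Outside the box, there are at most $d\,\theta_\delta(j/k)j^m$ words with largest symbol $j$, where $\theta_\delta(x)=1$ for $x>1/\delta$ and $\theta_\delta(x)=\min(1,m\delta/x)$ otherwise. Fix $\eta\in(0,1/\alpha-1)$. For $j$ above a fixed threshold, Potter's bound gives
$$nf(j)/j^m\le\psi(j/k),\qquad\psi(x)=Cx^{-m-1/\alpha}\max(x^\eta,x^{-\eta}).$$
The smaller $j$ contribute $O(\ln n)=o(k^d)$. By (24), the words outside the box contribute at most
$$k^d\Big(d\int_0^\infty x^m\theta_\delta(x)\,c\Big(\frac{\psi(x)}{\theta_\delta(x)}\Big)\mathrm dx+o(1)\Big).$$
The integrand is dominated by $x^mc(\psi(x))$, which is bounded and is $O(x^{-1/\alpha+\eta}\ln x)$ at infinity. It tends to $0$ pointwise as $\delta\to0$. Hence $\limsup\mathsf R/k^d\le\kappa_{m,\alpha}$. The same estimate with $\theta=1$ shows that $\mathsf R=O(k^d)$.

Conversely, take a feasible $g$. By concavity we may suppose it symmetric. Restrict it to $[\delta,1/\delta]^d$ and mix it, with small weight, with a feasible positive constant on that box. Its value is approached as $\delta$ and the weight tend to $0$.

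Average the result over the grid cubes of side $1/k$ inside the box, and multiply by a suitable factor $1-o(1)$. This gives a symmetric array with marginal at most $nf$ and mass $O(k^d)=o(n)$. Its non-zero entries are bounded below, so the minimum in (6) equals $c(\lambda_w)$ for large $n$. Jensen's inequality gives $\liminf\mathsf R/k^d\ge\kappa_{m,\alpha}$. In particular $\kappa_{m,\alpha}$ is finite, and it is clearly positive.

iv) For $x>1$ we have $f(\lfloor xj\rfloor)/f(j)\to0$. Otherwise, for some $\delta>0$ and infinitely many $j$, at least $\lfloor xj\rfloor$ values of $f$ would be at least $\delta f(j)$, while fewer than $j$ are at least $2f(j)$. This contradicts slow variation.

It follows that $t\mapsto k_t$ is slowly varying, and that $f(j)\le Cf(i)(i/j)^2$ for $j\ge i$. Write $k=k_n$ and
$$\mathsf I=\int_1^n\frac{k_t^d}{2t}\,\mathrm dt=\frac12\sum_{j\le k}v_j\ln\frac{nf(j)}{j^m}.$$
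Then $k^d=o(\mathsf I)$ by Appendix A, and $\ln n=o(\mathsf I)$ because $k_t\to\infty$. By (2),
$$\mathsf R\le\sum_jv_j\,c\big(dnf(j)/j^m\big)\le\mathsf I+Ck^d+\sum_{j>k}dj^mc\big(C(k/j)^{m+2}\big)=\mathsf I+O(k^d).$$

For the lower bound, put $\lambda_w=\theta nf(j)/j^m$ when the largest symbol of $w$ is $j\le k$. The marginal at $i$ is at most
$$\theta n\Big(f(i)+m\sum_{j>i}f(j)/j\Big)\le C\theta nf(i),$$
so the array is allowed for a small fixed $\theta>0$. By (1), each word with $w_m\ge2$ contributes at least $\frac12\ln\lambda_w$. Among the $v_j$ words with largest symbol $j$, a fraction at most $m/j$ has $w_m=1$, and each fixed $j$ contributes only $O(\ln n)$ to $\mathsf I$. Hence $\mathsf R\ge(1-o(1))\mathsf I$. ∎

## Appendix A. Regular variation

A positive measurable function $g$ is regularly varying with index $\beta$ if $g(tx)/g(t)\to x^\beta$ as $t\to\infty$, for every $x>0$. The following facts from [21, Chapter 1] are used only for Theorem 4.

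- The convergence is uniform for $x$ in compact subsets of $(0,\infty)$.
- (Potter's bound.) For every $\eta>0$, $g(tx)/g(t)\le2x^\beta\max(x^\eta,x^{-\eta})$ once $t$ and $tx$ are large enough.
- If $\beta>0$, the generalized inverse of $g$ is regularly varying with index $1/\beta$.
- If $\beta=0$ and $g$ is locally bounded on $[t_0,\infty)$, then $g(n)=o\big(\int_{t_0}^ng(t)\,\mathrm dt/t\big)$.

## Appendix B. The Krichevsky–Trofimov bound

For every probability $p$ on $k$ letters and every sequence $y$ of length $t$,
$$\frac{p^t(y)}{q^{\rm KT}(y)}\le\prod_{i=0}^{t-1}\frac{2i+k}{2i+1}.$$
This bound is classical [16], [17], and we recall a proof. Let $\psi(t)=\ln\big((2t-1)!!/t^t\big)$, with $\psi(0)=0$. The increments
$$\psi(t+1)-\psi(t)=\ln\frac2{\mathrm e}-\int_0^{1/2}\ln\Big(1-\frac{x^2}{(t+1/2)^2}\Big)\mathrm dx$$
are decreasing, so $\psi(t)\le\sum_j\psi(n_j)$. Hence
$$p^t(y)\le\prod_j(n_j/t)^{n_j}\le\frac{\prod_j(2n_j-1)!!}{(2t-1)!!}.$$
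Dividing by $q^{\rm KT}(y)=\prod_j(2n_j-1)!!\big/\prod_{i<t}(2i+k)$ gives the bound.
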